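\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rRe}{Re}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tp}{\tilde\phi}

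\title{A short proof of the deep factorisation\\ of the stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Through the Lamperti--Kiu transform, a stable process with two-sided jumps is encoded by a two-state Markov additive process (MAP). Kyprianou's deep factorisation gives the ladder exponents of this MAP and of its dual, which are the two factors in its matrix Wiener--Hopf factorisation. The original proof uses Markov additive renewal theory, the Riesz--Bogdan--\.Zak transform and the law of first entry into an interval.

We give a short proof, for every $\alpha\in(0,2)$, that needs none of these. By Dynkin's formula, a row of a ladder exponent is obtained from the exit law of $(-1,1)$ by letting the starting point tend to the boundary. The computation also shows that the formulae originally stated need a correction: for the jumps at which the ladder process changes state, a tail was used in place of a density. We prove the corrected statement and find the constant in the factorisation.
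\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$, with probabilities $\PP_x$, $x\in\mathbb{R}$, be a strictly stable L\'evy process with index $\alpha\in(0,2)$ and jumps in both directions, assumed symmetric if $\alpha=1$. Put $\rho=\PP_0(X_1\geq0)$ and $\hat\rho=1-\rho$, and abbreviate
\[
a=\alpha\rho,\qquad b=\alpha\hat\rho,\qquad s_1=\sin(\pi a),\qquad s_2=\sin(\pi b).
\]
Thus $a,b\in(0,1)$ and $a+b=\alpha$. Time is scaled so that the characteristic exponent of $X$ is $(-\iu\theta)^a(\iu\theta)^b$. This product is the classical Wiener--Hopf factorisation, whose factors describe the running maximum and minimum of $X$.

A second factorisation describes the running maximum and minimum of $|X|$. After a time change, the logarithm of $|X|$ and the sign of $X$ form a Markov additive process (MAP), whose matrix exponent is explicit \cite{CPR,KKPW}. Kyprianou \cite[Theorems 2 and 3]{Deep1} gave formulae for the two matrix Wiener--Hopf factors of this exponent and called the result the \emph{deep factorisation}. Kyprianou, Rivero and \c{S}eng\"ul \cite{Deep2} later found the inverses of the factors by a simpler argument, and remarked that there was no clear way to invert the formulae of \cite{Deep1} to obtain theirs. The isotropic case in higher dimensions is treated in \cite{Deep3}, and the monograph \cite{KPbook} covers the subject as a whole.

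The proof in \cite{Deep1} recovers the ladder process from its overshoot of a very high level. This calls for a Markov additive renewal theorem, and for a joint law involving the previous maximum, which separates the two kinds of jump that contribute to the overshoot. When $\alpha>1$ the ladder process is killed, and the proof then passes through the Riesz--Bogdan--\.Zak transform and the law of first entry into an interval.

We look instead at a very \emph{low} level. Until such a level is passed the ladder process is unlikely to change state, so Dynkin's formula gives its exponent one row at a time, whether or not it is killed. For the stable process, this amounts to letting $x\uparrow1$ in Rogozin's formula \cite{Rog} for the exit from $(-1,1)$ started at $x$. When $\alpha>1$, killing at the origin brings in one unknown constant, which an integration by parts determines. We include a derivation of Rogozin's formula, so the only explicit fact about $X$ that we take from the literature is the matrix exponent itself.

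The ingredients are not new. The limit in Lemma \ref{l:dynkin} is a form of Dynkin's characteristic operator \cite[Chapter V]{Dynkin}. Boundary limits of exit laws are a familiar way to reach excursion measures, and the radial excursion theory of \cite{Deep3} is the closest such work. The treatment of the dual as an Esscher transform is taken from \cite[Section 7]{Deep1}. Our contribution is the direct route to the factors, together with the following correction.

\medskip
\emph{As printed, Theorems 2 and 3 of \cite{Deep1} are not correct.} Their off-diagonal entries, and the matching constants on the diagonal, contain the tail of a jump measure where its density should be. We prove the theorems with this one change, for all the parameters considered there. Remark \ref{r:error} locates the slip and checks directly that the printed matrices fail to factorise the exponent. All our comparisons refer to the arXiv text of \cite{Deep1}.
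\medskip

Section \ref{s:MAP} recalls the necessary background and states the results. Section \ref{s:exit} derives the exit law and Section \ref{s:ladder} connects it to the ladder exponent. Sections \ref{s:small} and \ref{s:large} compute the first factor for $\alpha\le1$ and $\alpha>1$, and Section \ref{s:dual} computes the second. Section \ref{s:const} identifies the constant and discusses the correction.

\section{MAPs and the Lamperti--Kiu transform}\label{s:MAP}

\subsection{Markov additive processes}

Let $(\xi,J)$ be a MAP on $\mathbb{R}\times\{1,2\}$, with $J$ irreducible. Its law from $(0,i)$ is written $\bP_i$, and its matrix exponent $\bF$ is defined by
\[
\bE_i[\e^{z\xi(t)};J(t)=j]=(\e^{t\bF(z)})_{i,j}.
\]
Let $\bD$ be a diagonal matrix whose diagonal is proportional to the stationary law of $J$. The dual MAP has exponent $\hat\bF(z)=\bD^{-1}\bF(-z)^{\rm T}\bD$.

Put $T_\eps=\inf\{t>0:\xi(t)>\eps\}$, and call the MAP \emph{regular} if $T_0=0$ almost surely from both states. We recall some standard facts about regular MAPs; see \cite[Appendix]{DDK} and \cite[Section 2]{DTW}. There is a continuous local time $L$ at the maximum. The ascending ladder MAP $(H,J^+)=(\xi,J)\circ L^{-1}$, killed at time $L_\infty$, has $H$ non-decreasing, and its exponent $\bk$ is defined by
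\[
\bE_i[\e^{-\lambda H(t)};J^+(t)=j]=(\e^{-t\bk(\lambda)})_{i,j},\qquad \rRe\lambda\ge0 .
\]
The local time may be rescaled separately in each state, which multiplies each row of $\bk$ by an arbitrary positive constant. The time at which $H$ passes above $\eps$ or is killed is $S_\eps=L(T_\eps)$. At that time the ladder MAP is at $(\xi(T_\eps),J(T_\eps))$ if $T_\eps<\infty$, and in its cemetery otherwise.

Write $\hat\bk$ for the ascending ladder exponent of the dual. The general factorisation is the following; see \cite[Theorem 26]{DDK}, \cite{Iva} and \cite[Section 2]{DTW}. We use it only in Section \ref{s:const}.

\begin{theorem}\label{t:WH}
Suppose that the MAP and its dual are regular. For any normalisation of the local times there is a diagonal matrix $\boldsymbol{C}$, with positive diagonal, such that
\begin{equation}\label{e:WH}
-\bF(\iu\theta)=\bD^{-1}\hat\bk(\iu\theta)^{\rm T}\,\boldsymbol{C}\bD\,\bk(-\iu\theta),\qquad\theta\in\mathbb{R}.
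\end{equation}
\end{theorem}

\subsection{The Lamperti-stable MAP}

Write $[y]=1$ for $y>0$ and $[y]=2$ for $y<0$, and let $\zeta$ be the first time that $X$ hits $0$. By \cite{CPR,KKPW}, for $x\neq0$ the process $(\log|X_t/x|,[X_t])_{t<\zeta}$ under $\PP_x$ is a continuous time change of a MAP $(\xi,J)$ under $\bP_{[x]}$, with exponent
\begin{equation}\label{e:F}
\bF(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}{\pi}
\begin{bmatrix}-\sin(\pi(b-z))&s_2\\ s_1&-\sin(\pi(a-z))\end{bmatrix},\qquad -1<\rRe z<\alpha .
\end{equation}
We have used the reflection formula to rewrite the usual expression. If $\alpha\le1$ then $\zeta=\infty$ almost surely. If $\alpha>1$ then $\zeta<\infty$ and $\xi(t)\to-\infty$ almost surely.

Inspecting $\bF(0)$, we may take $\bD=\diag(s_1,s_2)$. The MAP is regular because, by scaling and Blumenthal's zero--one law, $X$ immediately visits both sides of its starting point. Replacing $X$ by $-X$ exchanges $a$ with $b$ and state $1$ with state $2$, so it will be enough to compute first rows.

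\subsection{The deep factorisation}

For $(q,p)=(a,b)$ or $(b,a)$, define
\begin{align*}
\kappa_{q+1,p}(\lambda)&=\int_0^1(1-u^\lambda)\,\frac{q\,u^{\alpha-1}\,\dd u}{(1-u)^{q+1}(1+u)^p},&
\tk_{q,p+1}(\lambda)&=\int_0^1u^\lambda\,\frac{p\,u^{\alpha-1}\,\dd u}{(1-u)^{q}(1+u)^{p+1}} .
\end{align*}
With $u=\e^{-x}$, the first is the Bernstein function of the same name in \cite{Deep1}. The second is the Laplace transform of the finite L\'evy measure of the function called $\kappa_{q,p+1}$ there. Both integrals converge for $\lambda>-\alpha$.

\begin{theorem}\label{t:small}
Let $\alpha\in(0,1]$. The local times can be normalised so that the following hold for $\lambda\ge0$.

\smallskip\noindent
(i) The ascending ladder exponent is
\[
\bk(\lambda)=\begin{bmatrix}
\kappa_{a+1,b}(\lambda)+\frac{s_2}{s_1}\tk_{b,a+1}(0)&-\frac{s_2}{s_1}\tk_{b,a+1}(\lambda)\\[6pt]
-\frac{s_1}{s_2}\tk_{a,b+1}(\lambda)&\kappa_{b+1,a}(\lambda)+\frac{s_1}{s_2}\tk_{a,b+1}(0)
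\end{bmatrix}.
\]
(ii) The dual ascending ladder exponent is
\[
\hat\bk(\lambda)=\begin{bmatrix}
\kappa_{b+1,a}(\lambda+1-\alpha)+\frac{s_1}{s_2}\tk_{a,b+1}(0)&-\tk_{a,b+1}(\lambda+1-\alpha)\\[6pt]
-\tk_{b,a+1}(\lambda+1-\alpha)&\kappa_{a+1,b}(\lambda+1-\alpha)+\frac{s_2}{s_1}\tk_{b,a+1}(0)
\end{bmatrix}.
\]
(iii) These matrices satisfy \eqref{e:WH} with $\boldsymbol{C}=\dfrac{2^\alpha}{\Gamma(1-a)\Gamma(1-b)}\,\bI$.
\end{theorem}

For $\alpha>1$ the corresponding functions, defined for $\lambda>-1$, are
\begin{align*}
\phi_{q+1,p}(\lambda)&=\int_0^1(1-u^\lambda)\left\{\frac{q}{1-u}-\frac{\alpha-1}{2}\right\}\frac{\dd u}{(1-u)^q(1+u)^p},\\
\tp_{q,p+1}(\lambda)&=\int_0^1u^\lambda\left\{\frac{p}{1+u}-\frac{\alpha-1}{2}\right\}\frac{\dd u}{(1-u)^q(1+u)^p}.
\end{align*}
The terms in braces are positive because $a$ and $b$ both exceed $\alpha-1$.

\begin{theorem}\label{t:large}
Let $\alpha\in(1,2)$. The local times can be normalised so that the following hold for $\lambda\ge0$.

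\smallskip\noindent
(i) The ascending ladder exponent is
\[
\bk(\lambda)=\begin{bmatrix}
s_1\phi_{a+1,b}(\lambda+\alpha-1)+s_1\tp_{b,a+1}(0)&-s_2\tp_{b,a+1}(\lambda+\alpha-1)\\[6pt]
-s_1\tp_{a,b+1}(\lambda+\alpha-1)&s_2\phi_{b+1,a}(\lambda+\alpha-1)+s_2\tp_{a,b+1}(0)
\end{bmatrix}.
\]
(ii) The dual ascending ladder exponent is
\[
\hat\bk(\lambda)=\begin{bmatrix}
s_2\phi_{b+1,a}(\lambda)+s_2\tp_{a,b+1}(0)&-s_2\tp_{a,b+1}(\lambda)\\[6pt]
-s_1\tp_{b,a+1}(\lambda)&s_1\phi_{a+1,b}(\lambda)+s_1\tp_{b,a+1}(0)
\end{bmatrix}.
\]
(iii) These matrices satisfy \eqref{e:WH} with $\boldsymbol{C}=\dfrac{2^\alpha}{s_1s_2\Gamma(1-a)\Gamma(1-b)}\,\bI$.
\end{theorem}

From now on $\bK(\lambda)$, $\lambda>-\alpha$, denotes the explicit matrix in part (i) of the relevant theorem.

\section{Exit from an interval}\label{s:exit}

Let $\tau=\inf\{t>0:|X_t|>1\}$, which is almost surely finite. On $(-1,1)$ define the measures
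\[
\nu(\dd u)=\frac{\dd u}{(1-u)^a(1+u)^b},\qquad m(\dd u)=s_{[u]}|u|^{\alpha-1}\nu(\dd u).
\]
The next lemma is Rogozin's formula \cite{Rog}, written for $1/X_\tau$. The proof is the known one through the scalar factorisation of $\bF_{1,1}$; see \cite{KuzPar,KPbook}.

\begin{lemma}\label{l:exit}
For $|x|<1$,
\[
\PP_x(1/X_\tau\in\dd u)=\frac{(1-x)^a(1+x)^b}{\pi(1-xu)}\,m(\dd u).
\]
\end{lemma}

\begin{proof}
Start in state $1$ and kill $\xi$ when $J$ first jumps. This gives a killed L\'evy process, which encodes $X$ until it leaves $(0,\infty)$. Its Laplace exponent satisfies
\begin{equation}\label{e:scalar}
-\bF(z)_{1,1}=\frac{\Gamma(\alpha-z)}{\Gamma(b-z)}\times\frac{\Gamma(1+z)}{\Gamma(1-b+z)} .
\end{equation}
For $0<q<1$ and $p>0$, the beta integral gives
\begin{align*}
\frac{\Gamma(\lambda+p+q)}{\Gamma(\lambda+p)}&=\frac{\Gamma(p+q)}{\Gamma(p)}+\frac{q}{\Gamma(1-q)}\int_0^1(1-u^\lambda)\frac{u^{p+q-1}}{(1-u)^{q+1}}\,\dd u,\\
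\frac{\Gamma(\lambda+p)}{\Gamma(\lambda+p+q)}&=\frac1{\Gamma(q)}\int_0^1u^{\lambda}\,u^{p-1}(1-u)^{q-1}\,\dd u .
\end{align*}
So both factors in \eqref{e:scalar} come from killed subordinators without drift. A killed L\'evy process has only one such factorisation, up to constants \cite[Theorem 45.2]{Sato}. Its ascending ladder exponent is therefore $\Gamma(\alpha+\lambda)/\Gamma(b+\lambda)$. The two integrals, with $(q,p)=(a,b)$, display the ladder L\'evy measure and potential measure in the variable $u=\exp(-\text{height})$.

A subordinator without drift passes a given level by a jump, and the law of the passage is the product of these two measures \cite[Proposition III.2 and Theorem III.4]{Bertoin}. Put $u=x/r$ in the potential measure and $u=r/y$ in the L\'evy measure. For $0<x<1<y$, the density at $y$ of the position at which $X$ leaves $[0,1]$ under $\PP_x$ is then
\[
\int_x^1\frac{x^b(r-x)^{a-1}}{\Gamma(a)\,r^\alpha}\cdot\frac{a\,r^\alpha}{\Gamma(1-a)\,y^b(y-r)^{a+1}}\,\dd r
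=\frac{s_1}{\pi}\,\frac{x^b}{y^b}\,\frac1{y-x}\left[\Big(\frac{r-x}{y-r}\Big)^a\right]_{r=x}^{r=1}.
\]
Map $[0,1]$ affinely onto $[-1,1]$, and apply the same result to $-X$. This gives
\[
\PP_x(X_\tau\in\dd y)=\frac{s_{[y]}}{\pi}\,\frac{(1-x)^a(1+x)^b}{|y-1|^a\,|y+1|^b\,|y-x|}\,\dd y,\qquad |x|<1<|y|,
\]
and it remains to substitute $y=1/u$.
\end{proof}

\section{The ascending ladder MAP}\label{s:ladder}

For any regular MAP, define the first passage matrix
\[
\bM_\eps(\lambda)_{i,j}=\bE_i\big[\e^{-\lambda\xi(T_\eps)};\,T_\eps<\infty,\ J(T_\eps)=j\big].
\]

\begin{lemma}\label{l:dynkin}
Fix a state $i$ and $\gamma>0$. Suppose that for every $\lambda\ge0$ the $i$-th row of $\eps^{-\gamma}(\bI-\bM_\eps(\lambda))$ converges as $\eps\downarrow0$, and that the limit is not identically zero. Then the limit is a positive constant multiple of the $i$-th row of $\bk(\lambda)$.
\end{lemma}

\begin{proof}
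Put $t_i(\eps)=\bE_i[S_\eps]>0$. By regularity, $S_\eps\downarrow0$ almost surely. For small $\eps$ we therefore have $\max_j\bP_j(S_\eps>1)\le1/2$, and then $\bP_j(S_\eps>n)\le2^{-n}$ by the Markov property. Dominated convergence gives $t_j(\eps)\to0$ for $j=1,2$.

For a vector $\bc$, the generator of $(H,J^+)$ sends the bounded function $(y,j)\mapsto\e^{-\lambda y}c_j$ to $(y,j)\mapsto-\e^{-\lambda y}(\bk(\lambda)\bc)_j$. Dynkin's formula at $S_\eps$ thus reads
\[
\bI-\bM_\eps(\lambda)=\bU_\eps\,\bk(\lambda),\qquad\text{where}\quad
(\bU_\eps)_{i,j}=\bE_i\int_0^{S_\eps}\e^{-\lambda H(t)}\mathbf{1}_{(J^+(t)=j)}\,\dd t .
\]
Since $0\le H\le\eps$ before $S_\eps$, the $i$-th row of $\bU_\eps$ has sum between $\e^{-\lambda\eps}t_i(\eps)$ and $t_i(\eps)$. Let $j\ne i$, and let $\Lambda$ be the rate at which $J^+$ jumps from $i$ to $j$. Such a jump occurs by time $S_\eps$ with probability at most $\Lambda t_i(\eps)$, and after it the mean time remaining until $S_\eps$ is at most $t_j(\eps)$. Hence $(\bU_\eps)_{i,j}\le\Lambda t_i(\eps)t_j(\eps)=o(t_i(\eps))$. It follows that
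\[
\lim_{\eps\downarrow0}\frac{(\bI-\bM_\eps(\lambda))_{i,k}}{t_i(\eps)}=\bk(\lambda)_{i,k},\qquad k=1,2 .
\]
Finally, $\bk(1)_{i,i}>0$ because $H$ leaves $0$ immediately. So $\eps^{-\gamma}t_i(\eps)$ has a finite limit, which is non-zero by hypothesis.
\end{proof}

Part (i) of both theorems follows from Lemma \ref{l:dynkin} and the next proposition. Negative values of $\lambda$ are included for use with the dual.

\begin{proposition}\label{p:limit}
For the Lamperti-stable MAP there is a constant diagonal matrix $\boldsymbol{A}$, with positive diagonal, such that
\[
\lim_{\eps\downarrow0}\,\diag(\eps^{-a},\eps^{-b})\,(\bI-\bM_\eps(\lambda))=\boldsymbol{A}\bK(\lambda),\qquad\lambda>-\alpha .
\]
\end{proposition}

To prepare for the proof, fix $\lambda>-\alpha$ and a vector $\bc$, and let $f(y)=c_{[y]}|y|^{-\lambda}$. With $x=\e^{-\eps}$, the Lamperti--Kiu transform gives
\begin{equation}\label{e:D}
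\big((\bI-\bM_\eps(\lambda))\bc\big)_1=x^\lambda\,\mathcal{D}f(x),\qquad\text{where}\quad
\mathcal{D}f(x)=f(x)-\EE_x[f(X_\tau);\tau<\zeta].
\end{equation}
Put $N(x)=2^b(1-x)^a/(\pi a)$, which is asymptotic to a constant multiple of $\eps^a$. By the symmetry between the rows, it suffices to show that $\mathcal{D}f(x)/N(x)$ converges, as $x\uparrow1$, to a fixed positive multiple of $(\bK(\lambda)\bc)_1$.

If killing at the origin is ignored, the limit is read from Lemma \ref{l:exit}:
\begin{equation}\label{e:L}
\lim_{x\uparrow1}\frac{f(x)-\EE_x[f(X_\tau)]}{N(x)}=\mathcal{L}f:=a\int_{-1}^1\frac{f(1)-f(1/u)}{1-u}\,m(\dd u).
\end{equation}
Indeed, $f(x)-f(1)=O(1-x)$ is negligible because $a<1$, and dominated convergence applies to $\EE_x[f(1)-f(X_\tau)]/N(x)$ because $1-xu\ge(1-u)/2$ for $0<x<1$. The integral converges absolutely, since its numerator is $O(1-u)$ at $u=1$ and $|u|^{\lambda+\alpha-1}$ is integrable at $u=0$.

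\section{The ascending MAP for $\alpha\in(0,1]$}\label{s:small}

\begin{proof}[Proof of Proposition \ref{p:limit} for $\alpha\le1$]
Here $\zeta=\infty$, so $\mathcal{D}f(x)/N(x)\to\mathcal{L}f$. Splitting the integral in \eqref{e:L} at $u=0$ gives
\[
\mathcal{L}f=s_1c_1\kappa_{a+1,b}(\lambda)+s_2c_1\tk_{b,a+1}(0)-s_2c_2\tk_{b,a+1}(\lambda)=s_1(\bK(\lambda)\bc)_1 .\qedhere
\]
\end{proof}

\section{The ascending MAP for $\alpha\in(1,2)$}\label{s:large}

Let $h(x)=\PP_x(\zeta<\tau)$. The strong Markov property at $\zeta$, and Lemma \ref{l:exit} at $x=0$, give
\begin{equation}\label{e:split}
\mathcal{D}f(x)=f(x)-\EE_x[f(X_\tau)]+\frac{h(x)}{\pi}\int_{-1}^1 f(1/u)\,m(\dd u).
\end{equation}
The only unknown is the behaviour of $h$ at the boundary. We find it by testing \eqref{e:split} on the harmonic function of \cite{CPR},
\[
w(y)=|y|^{\alpha-1}/s_{[y]} .
\]
This is a function of the type $f$, with $\lambda=1-\alpha$, and it satisfies $w(1/u)\,m(\dd u)=\nu(\dd u)$.

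\begin{lemma}\label{l:h}
We have $\mathcal{D}w=0$ on $(0,1)$, and $\displaystyle\lim_{x\uparrow1}\frac{h(x)}{\pi N(x)}=\frac{\alpha-1}{2}$.
\end{lemma}

\begin{proof}
By \eqref{e:F}, $\bF(\alpha-1)$ annihilates $(1/s_1,1/s_2)^{\rm T}$, so $\e^{(\alpha-1)\xi(t)}/s_{J(t)}$ is a martingale. It is bounded before $T_\eps$ and tends to $0$ as $t\to\infty$. Stopping at $T_\eps\wedge t$ and letting $t\to\infty$ gives $\mathcal{D}w=0$. By \eqref{e:L} and \eqref{e:split}, the limit in the statement therefore exists and equals $-\mathcal{L}w/\nu(-1,1)$.

To evaluate it, consider
\[
G(u)=\big(s_1-s_{[u]}|u|^{\alpha-1}\big)(1-u)^{-a}(1+u)^{1-b}.
\]
This function is absolutely continuous on $[-1,1]$ and vanishes at both ends. The derivative of $(1-u)^{-a}(1+u)^{1-b}$ is $2a/(1-u)-(\alpha-1)$ times the density of $\nu$, and so
\[
G'(u)\,\dd u=2a\,\frac{s_1-s_{[u]}|u|^{\alpha-1}}{1-u}\,\nu(\dd u)-(\alpha-1)s_1\,\nu(\dd u)-(\alpha-1)\frac{m(\dd u)}{u}.
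\]
Integrating over $(-1,1)$, and using Lemma \ref{l:exit} for the last term, we obtain
\[
0=-2s_1\mathcal{L}w-(\alpha-1)s_1\,\nu(-1,1)-(\alpha-1)\pi\,\EE_0[X_\tau].
\]
Since $\alpha>1$, the process $X$ is a martingale. Moreover $|X_{t\wedge\tau}|\le|X_\tau|$, which is integrable by Lemma \ref{l:exit}. Hence $\EE_0[X_\tau]=0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit} for $\alpha>1$]
The function $g=f-s_1c_1w$ vanishes at $1$, and $\mathcal{D}g=\mathcal{D}f$. Formulae \eqref{e:L} and \eqref{e:split} apply to $g$ by linearity. Together with Lemma \ref{l:h} they give
\begin{align*}
\lim_{x\uparrow1}\frac{\mathcal{D}f(x)}{N(x)}
&=-\int_{-1}^1g(1/u)\left\{\frac a{1-u}-\frac{\alpha-1}2\right\}m(\dd u)\\
&=\int_{-1}^1\big(s_1c_1-s_{[u]}c_{[u]}|u|^{\lambda+\alpha-1}\big)\left\{\frac a{1-u}-\frac{\alpha-1}2\right\}\nu(\dd u)\\
&=s_1c_1\phi_{a+1,b}(\lambda+\alpha-1)+s_1c_1\tp_{b,a+1}(0)-s_2c_2\tp_{b,a+1}(\lambda+\alpha-1),
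\end{align*}
which is $(\bK(\lambda)\bc)_1$.
\end{proof}

\section{The ascending ladder MAP of the dual}\label{s:dual}

\begin{proof}[Proof of Theorems \ref{t:small} (ii) and \ref{t:large} (ii)]
Mark with a star the objects obtained by exchanging $a$ and $b$, keeping $\bD=\diag(s_1,s_2)$ fixed. From \eqref{e:F} we see that $\bF(-z)^{\rm T}=\bF^*(z+\alpha-1)$, so
\[
\hat\bF(z)=\bD^{-1}\bF^*(z+\alpha-1)\bD .
\]
This says that, up to any time $t$, the law of the dual has density $\e^{(\alpha-1)\xi(t)}s_{J(t)}/s_{J(0)}$ with respect to that of the starred MAP. In particular the dual is regular. Optional stopping on $\{T_\eps\le t\}$, followed by $t\to\infty$, gives
\[
\bI-\hat\bM_\eps(\lambda)=\bD^{-1}\big(\bI-\bM^*_\eps(\lambda+1-\alpha)\big)\bD,\qquad\lambda\ge0 .
\]
As $\lambda+1-\alpha>-\alpha$, Proposition \ref{p:limit} applies to the right-hand side. By Lemma \ref{l:dynkin}, the rows of $\hat\bk(\lambda)$ are positive constant multiples of those of
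\[
\bD^{-1}\bK^*(\lambda+1-\alpha)\bD .
\]
In both regimes this is the matrix in part (ii).
\end{proof}

\section{The constant in the factorisation}\label{s:const}

\begin{proof}[Proof of Theorems \ref{t:small} (iii) and \ref{t:large} (iii)]
Parts (i) and (ii) extend to $\rRe\lambda\ge0$ by analyticity and continuity. On this half-plane the functions $\tk_{q,p+1}$ and $\tp_{q,p+1}$ are bounded. In the variable $x=-\log u$, the L\'evy densities of $\kappa_{q+1,p}$ and $\phi_{q+1,p}$ differ from $q2^{-p}x^{-q-1}$ by integrable functions. Both exponents therefore equal $2^{-p}\Gamma(1-q)\lambda^q+O(1)$.

Let $\theta\to\infty$ in the $(1,1)$ entry of \eqref{e:WH}. By \eqref{e:scalar} and Stirling's formula, the left-hand side is asymptotic to $(-\iu\theta)^a(\iu\theta)^b$. The right-hand side is asymptotic to
\[
\boldsymbol{C}_{1,1}\,2^{-\alpha}\Gamma(1-a)\Gamma(1-b)\,(-\iu\theta)^a(\iu\theta)^b,
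\]
with an extra factor $s_1s_2$ when $\alpha>1$. This gives the stated value of $\boldsymbol{C}_{1,1}$. The value is symmetric in $a$ and $b$, so the $(2,2)$ entry gives the same value for $\boldsymbol{C}_{2,2}$.
\end{proof}

\begin{remark}\label{r:error}
The matrices printed in \cite[Theorems 2 and 3]{Deep1} are obtained from ours by replacing the function $\tk_{q,p+1}(\lambda)$ throughout with
\[
\frac{\kappa_{q,p+1}(\lambda)}{\lambda}=\frac{\tk_{q,p+1}(0)-\tk_{q,p+1}(\lambda)}{\lambda},
\]
read as $\kappa'_{q,p+1}(0+)$ at $\lambda=0$, and likewise for $\tp_{q,p+1}$. This is the Laplace transform of the tail of the jump measure, rather than of the measure itself. The discrepancy enters in Sections 5 and 6 of \cite{Deep1}. In the notation used there, $\Theta_1(\lambda)-\pi_1\Phi_1(\lambda)/\lambda$ is equated with $\pi_2\Lambda_{2,1}\boldsymbol{K}(\lambda)_{2,1}$, whereas the renewal lemma of that paper gives $\pi_2\Lambda_{2,1}(1-\boldsymbol{K}(\lambda)_{2,1})/\lambda$.

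No normalisation of local time reconciles the two versions, for any $(\alpha,\rho)$. As $\lambda\to\infty$, the entry $\bk(\lambda)_{1,1}$ has order $\lambda^a$ in both, while $\bk(\lambda)_{1,2}$ has order $\lambda^{b-1}$ in ours and $\lambda^{-1}$ in the printed one.

The Cauchy process gives a check that is independent of Sections \ref{s:exit}--\ref{s:dual}. For $\alpha=1$, both versions have $\hat\bk=\bk$ and
\[
\bk(0)=\Lambda\begin{bmatrix}1&-1\\-1&1\end{bmatrix}
\]
for some $\Lambda>0$. In both, letting $\theta\to\infty$ in \eqref{e:WH} forces $\boldsymbol{C}=(2/\pi)\bI$. At $\theta=0$, the $(1,1)$ entry of \eqref{e:WH} then reads $1/\pi=4\Lambda^2/\pi$, so $\Lambda$ must be $1/2$. Theorem \ref{t:small} gives
\[
\Lambda=\frac12\int_0^1\frac{\dd u}{(1-u)^{1/2}(1+u)^{3/2}}=\frac12,
\]
whereas the printed formula gives
\[
\Lambda=\frac12\int_0^1\frac{\log(1/u)\,\dd u}{(1-u)^{1/2}(1+u)^{3/2}}=\frac\pi4-\frac{\log2}{2}\approx0.439 .
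\]
\end{remark}

\end{document}
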